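\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RT}{\mathscr{R}}
\newcommand{\ST}{\mathscr{S}}
\newcommand{\XT}{\mathscr{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pa}{\partial}
\newcommand{\nau}{\nabla_{u\partial_u}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
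\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\KS}{KS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Primitive forms for general log LG models]{Primitive forms for general logarithmic Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Ma and Wen defined logarithmic Landau-Ginzburg (log LG) models and constructed primitive forms for the ones mirror to projective toric manifolds. We construct primitive forms, and hence formal logarithmic Frobenius manifolds, for every saturated and vertical log LG model whose critical set lies in Fujiki's class $\mathcal C$. Examples show that none of these three conditions can be dropped. The superpotential need not be homogeneous, the critical set may have any dimension, and no smoothing is assumed to exist. In particular, the result covers the log LG models of projective toric varieties with arbitrary singularities.
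\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Background}
Primitive forms were introduced by K. Saito \cite{KSaito} to put a flat structure on the universal unfolding of an isolated hypersurface singularity. Their existence comes down to that of a \emph{good basis} of the Brieskorn lattice, which M. Saito \cite{S89} obtained from mixed Hodge theory. Frobenius manifolds have since been attached to compact Calabi-Yau manifolds by Barannikov-Kontsevich \cite{BK}, to tame functions by Douai-Sabbah \cite{DS}, and to functions with compact critical set satisfying an ellipticity condition by Li-Wen \cite{LW}. Li-Li-Saito \cite{LLS} showed how to compute a primitive form order by order from a good basis.

When the underlying space degenerates, one expects a \emph{logarithmic Frobenius manifold} in the sense of Reichelt \cite{R}. Chan-Ma-Wen \cite[Definition 2.1]{CMW} proposed to start from the degenerate fiber alone. They call a triple $(X^\dag,\phi,f)$ a \emph{log LG model} if $\phi:X^\dag\to0^\dag$ is a log smooth, log Calabi-Yau analytic space over the log point of a toric monoid $P$, and $f$ is a holomorphic function whose relative log differential has a compact zero set $Z$. Their main theorem \cite[Theorem 1.1]{CMW} gives a primitive form and a formal log Frobenius manifold for one class of such models: $X$ is the Stanley-Reisner space of a smooth projective fan and $f$ is the sum of the coordinates. The proof uses the homogeneity of $f$, a shelling of the fan and an explicit smoothing of $X$.

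\subsection*{Main results}
We ask whether that theorem holds for all log LG models. Consider the following conditions.
\begin{itemize}
\item[(S)] $\phi$ is saturated.
\item[(V)] $\phi$ is vertical, that is, there is no horizontal boundary.
\item[(K)] $Z$ is in Fujiki's class $\mathcal C$: each irreducible component of $Z_{\mathrm{red}}$ is bimeromorphic to a compact K\"ahler manifold.
\end{itemize}
Condition (K) is automatic if the critical points are isolated or the model is algebraic. The connected components of $Z$ can be treated one at a time, so we take $Z$ connected. We write $\Jac(f)$ for the state space of the model.

\begin{theorem}\label{main}
Let $(X^\dag,\phi,f)$ be a log LG model with connected critical set which satisfies {\rm(S)}, {\rm(V)} and {\rm(K)}.
\begin{enumerate}
\item The Brieskorn lattice $\cH_f$ is free over $\C[[u]]$. It has a perfect higher residue pairing, and a good basis compatible with all residues of the Gauss-Manin connection.
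\item The extended deformations of the model over $\C[[P]]$ are unobstructed, and a primitive form can be constructed order by order from the good basis.
\item The primitive form defines a formal logarithmic Frobenius supermanifold $\ST$ with an Euler field, whose algebra at the origin is $\Jac(f)$. If the Kodaira-Spencer map $\kappa:\Hom(P^{gp},\C)\to\Jac(f)$ is injective, then $\ST$ is the base of a universal unfolding.
\end{enumerate}
Assertion {\rm(1)} becomes false if any one of {\rm(S)}, {\rm(V)}, {\rm(K)} is omitted.
\end{theorem}

If $\kappa$ is not injective, no unfolding containing all the directions of $P$ is universal, and $\ST$ is built on a submonoid of $P$. If $Z$ is a point, there are no odd coordinates, and the unfolding is an ordinary formal deformation of $X^\dag$ and $f$.

The proof has three parts. First, the log de Rham complex of $X^\dag$ comes from a mixed Hodge module, on which the residues act as morphisms of type $(-1,-1)$ (Proposition \ref{hodge module}). Its vanishing cycles give the Hodge-to-de Rham degeneration and a grading that takes the place of homogeneity (Theorem \ref{degeneration}). Second, averaging this grading with its adjoint gives a good basis (Theorem \ref{good basis}), so the higher residue pairing never has to be compared with a polarization. Third, we describe an unfolding by a single closed form. The pairing on it is then regular in $u$ by a local calculation (Proposition \ref{family pairing}), which replaces the regularized integrals of \cite{CMW}.

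\subsection*{Relation with earlier work}
For toric manifolds and toric stacks, Reichelt-Sevenheck \cite{RS} (in the weak Fano case), Iritani \cite{Iritani} and Coates-Corti-Iritani-Tseng \cite{CCIT} identified the logarithmic B-model with quantum cohomology, and \cite{CCIT} proves convergence. These works require a simplicial fan, whereas Corollary \ref{toric} allows any projective fan. For a smooth fan we recover the good basis of \cite{CMW} (Remark \ref{comparison}). Like theirs, our construction is formal: we prove neither convergence nor a comparison with an A-model.

For $f=0$ and $X$ compact, Chan-Leung-Ma \cite{CLM} constructed log Frobenius manifolds, assuming a weight filtration opposite to the Hodge filtration and a nondegenerate trace. Theorem \ref{main} needs neither assumption, but it does not cover the singular log structures that they allow.

Several of our tools are borrowed. Deriving a good basis from Deligne's splitting is M. Saito's idea \cite{S89}. On manifolds, twisted de Rham cohomology is compared with vanishing cycles in \cite{SS}, and its freeness and duality are treated in \cite{Sabbah}. For normal crossing degenerations, the $\D$-module of Proposition \ref{hodge module} appears in \cite{Chen}, and limit Hodge structures over log points of higher rank in \cite{Fujisawa}. The gluing in Section \ref{unfolding} is adapted from \cite{CLM, Felten}, the obstruction argument from \cite{KKP, CLM}, and the period map from \cite{Bar, LLS}.

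\subsection*{Organization of the paper}
Section \ref{central} studies the Brieskorn lattice and constructs a good basis. Section \ref{deformation} constructs the unfolding, the primitive form and the log Frobenius manifold, and ends with the toric case and the three counterexamples. The two proofs that use mixed Hodge modules are in Appendices \ref{app hodge} and \ref{app micro}.

\subsection*{Notation summary}
The monoid $P$ is sharp, $q^\beta\in\C[P]$ is the monomial of $\beta\in P$, and $\fm$ is the maximal monomial ideal. An element $w\in\ft:=\Hom(P^{gp},\C)$ acts by $wq^\beta=\langle w,\beta\rangle q^\beta$. We fix an integral $v\in\ft$ that is positive on $P\setminus0$. We put $n=\dim X$, write $\Omega^p_{\log}$ and $\Theta^p_{\log}$ for the relative log forms and polyvector fields, and fix a volume form $\Omega\in\Gamma(\Omega^n_{\log})$. For a series $b(u)$ we put $\bar b(u)=b(-u)$. Commutativity and symmetry are meant in the graded sense.

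\section{The Brieskorn lattice of a log LG model}\label{central}

\subsection{Constructions}\label{constructions}
Conditions (S) and (V) mean that $X^\dag$ is covered by \emph{charts} of the following kind (see \cite{Kato, Ogus}). A chart is an open subset of the central fiber $X_Q$ of a toric morphism $\Spec\C[Q]\to\Spec\C[P]$ that is flat with reduced fibers, where $Q^{gp}/P^{gp}\cong\Z^n$ and $P$ lies in no proper face of $Q$. Base change along $v$ gives a normal toric variety $\XT$ with a monomial $q$ whose divisor is the reduced toric boundary $X_Q$.

The relative torus acts transitively on each toric orbit of $X_Q$, so $Z$ is locally the union of the critical sets of $f$ on the orbits. Hence $f$ takes countably many values on the connected set $Z$, and we may assume $f(Z)=0$. Only the germ along $Z$ matters, so we may also assume that $X$ is covered by finitely many Stein charts $U_i$.

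Embed the topological space $X$ as a closed subset of a Euclidean space, and let $\A$ be the sheaf-theoretic restriction of the smooth complex-valued de Rham complex. This is a commutative dg algebra with partitions of unity. For any sheaf $\mathcal F$ of vector spaces, $\A\otimes_\C\mathcal F$ is a fine resolution of $\mathcal F$. Put
\[
\B_0=\A\otimes_\C\Omega^\bullet_{\log},\qquad \cP_0=\A\otimes_\C\Theta^\bullet_{\log},
\]
where $\Theta^k_{\log}$ has degree $-k$. Let $\delta$ be the total differential of $\B_0$. We let $\alpha\in\A\otimes\Theta^k_{\log}$ act on $\B_0((u))$ by the rescaled contraction $\alpha\cdot b=u^k\iota_\alpha b$. Then
\[
L_0=\Gamma(\cP_0)[[u]]\cdot\Omega=\bigoplus_pu^{n-p}\,\Gamma(\A\otimes\Omega^p_{\log})[[u]]
\]
is a complex with differential $\delta_f=\delta+u^{-1}df\wedge$. We grade it so that $\Omega$ has degree $0$. The \emph{Brieskorn lattice} is $\cH_f=H(L_0)$, and we put $G=\cH_f[u^{-1}]$. We have
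\[
H(L_0/uL_0)=\Jac(f)\cdot\Omega,\qquad \Jac(f):=\mathbb H\bigl(X,(\Theta^\bullet_{\log},\{f,-\})\bigr).
\]
The cohomology sheaves of this Koszul complex are coherent and supported on $Z$, so $\Jac(f)$ is finite-dimensional. A class of degree $0$ with nonzero image in $H^0(Z_{\mathrm{red}},\cO)=\C$ acts invertibly on these sheaves, and is therefore a unit. Thus $\Jac(f)$ is a local algebra.

Let $w\in\ft$. An extension of $w$ to $Q^{gp}$ gives a toric vector field $w_i$ on the chart $U_i$. A \emph{lift} of $w$ is a vector field which is locally of the form $\tilde w=w_i+\xi$ with $\xi\in\A^0\otimes\Theta^1_{\log}$. It acts on the dg algebra $\B_0$ by the derivation $\cL_{\tilde w}=L_{w_i}+[\delta,\iota_\xi]$, where $L_{w_i}$ is the Lie derivative. Global lifts exist by a partition of unity. The operators
\[
N_w=\cL_{\tilde w}+u^{-1}\tilde w(f),\qquad \nau=u\pa_u-u^{-1}f
\]
commute with $\delta_f$ and with each other, and they send $L_0$ to $u^{-1}L_0$. Changing the lift by $\xi$ changes $N_w$ by $[\delta_f,\iota_\xi]$, so the \emph{residue} $N_w$ is well defined on $G$. We define $\kappa$ by $\kappa(w)\cdot\Omega=uN_w\Omega$ modulo $u$.

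\subsection{Hodge-to-de Rham degeneration}
Suppose that an open subset of $X$ is closed in a manifold $W$. Then $\Omega^\bullet_{\log}[n]$ induces a complex of right $\D_W$-modules \cite[\S2.2]{S88}, which we filter as follows:
\begin{equation}\label{induced}
\Omega^\bullet_{\log}[n]\otimes_{\cO_W}\D_W,\qquad F_j(\Omega^p_{\log}\otimes\D_W)=\Omega^p_{\log}\otimes F_{j+p-n}\D_W.
\end{equation}
The next two results are proved in Appendices \ref{app hodge} and \ref{app micro}.

\begin{proposition}\label{hodge module}
There is a graded-polarizable mixed Hodge module $M$ on $X$ whose filtered $\D$-module, up to a shift of $F$, has the filtered resolution \eqref{induced}. In particular $\B_0[n]\simeq\DR(M)$ is perverse. The operator $\cL_{\tilde w}$ corresponds to a nilpotent endomorphism $N_w$ of this $\D$-module. For integral $w$, it is a morphism $M\to M(-1)$ of mixed Hodge modules.
\end{proposition}

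\begin{theorem}[Hodge-to-de Rham degeneration]\label{degeneration}
The $\C[[u]]$-module $\cH_f$ is free of finite rank, and the following hold.
\begin{enumerate}
\item For $\alpha\in\Q$ let $C^\alpha\subset G$ be the generalized $\alpha$-eigenspace of $\nau$. Then $uC^\alpha=C^{\alpha+1}$ and $G=\bigoplus_{0\le\alpha<1}C^\alpha((u))$.
\item Let $N$ be the nilpotent part of $\nau$ on $G'=\bigoplus_\alpha C^\alpha$. Let $H'\subset G'$ be spanned by the leading terms, those of smallest $\alpha$, of the elements of $\cH_f$. In each cohomological degree, $C^\alpha$ has a $\Z$-grading which splits the filtration $(u^jH'\cap C^\alpha)_{j\in\Z}$ and for which $N$ and all $N_w$ have degree $-1$.
\end{enumerate}
\end{theorem}

In particular $\cH_f\subset G$ and $\cH_f/u\cH_f=\Jac(f)\cdot\Omega$, and each $N_w$ is nilpotent on $G$.

\subsection{The trace and the higher residue pairing}
Being locally a Cartier divisor in $\XT$, the space $X$ is Cohen-Macaulay. Adjunction identifies its dualizing sheaf with $\Omega^n_{\log}$ on each chart. These identifications glue, because they are the identity on the dense smooth locus $X^\circ$.

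We use Serre duality in the following form \cite{RR}. There is a trace $T:H^n_c(X,\Omega^n_{\log})\to\C$ such that, for $\mathcal F$ coherent, each continuous functional on $H^n_c(X,\mathcal F)$ equals $T\circ h$ for a unique $h\in\Hom(\mathcal F,\Omega^n_{\log})$. If $\mathcal F$ has compact support, then $T$ pairs $H^j(X,\mathcal F)$ perfectly with $\Ext^{n-j}(\mathcal F,\Omega^n_{\log})$.

\begin{lemma}\label{trace}
The trace $T$ induces a map $\Tr:H^{2n}(\Gamma_c(\B_0),\delta)\to\C$, and $\Tr\circ\cL_{\tilde w}=0$ for all $w\in\ft$.
\end{lemma}
\begin{proof}
Coherent sheaves on $X$ have no compactly supported cohomology above degree $n$ \cite{Reiffen}. So the source of $\Tr$ is the cokernel of $d:H^n_c(\Omega^{n-1}_{\log})\to H^n_c(\Omega^n_{\log})$. The continuous functional $T\circ d$ is represented by some $h\in\Hom(\Omega^{n-1}_{\log},\Omega^n_{\log})$. By Stokes' theorem $h$ vanishes on $X^\circ$. Since $X$ is reduced, $h=0$.

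As $\B_0[n]$ is perverse and $\dim(X\setminus X^\circ)<n$, we have $\mathbb H^{2n}_c(X\setminus X^\circ,\B_0)=0$. Hence every class of degree $2n$ has a representative with compact support in $X^\circ$. On $X^\circ$ the map $\phi$ is strict, so $w$ has a lift acting by zero, and $\cL_{\tilde w}$ is null-homotopic there.
\end{proof}

The inclusion $\Gamma_c(\cP_0)[[u]]\cdot\Omega\subset L_0$ is a quasi-isomorphism modulo $u$ because $Z$ is compact, and hence is a quasi-isomorphism. Representing $a$ with compact support, we define the \emph{higher residue pairing} on $G$ by
\begin{equation}\label{pairing}
\KK_f(a,b)=(-1)^{n|b|}u^{-n}\Tr(a\wedge\bar b).
\end{equation}
It is well defined because $\delta(a\wedge\bar b)=\delta_fa\wedge\bar b\pm a\wedge\overline{\delta_fb}$.

\begin{proposition}\label{central pairing}
The pairing $\KK_f$ restricts to a perfect pairing $\cH_f\times\cH_f\to\C[[u]]$. It satisfies $\KK_f(a,b)=(-1)^{|a||b|}\overline{\KK_f(b,a)}$ and
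\begin{align*}
\KK_f(N_wa,b)+\KK_f(a,N_wb)&=0,\\
\KK_f(\nau a,b)+\KK_f(a,\nau b)&=(u\pa_u+n)\KK_f(a,b).
\end{align*}
\end{proposition}
\begin{proof}
The identities follow from commutativity of the wedge product, the Leibniz rule and Lemma \ref{trace}; the terms involving $f/u$ cancel. Let $a=\sum u^{n-p}a_p$ and $b=\sum u^{n-p}b_p$ lie in $L_0$. Then $u^{-n}a\wedge\bar b$ is regular in $u$ and is congruent to $\sum\pm a_p\wedge b_{n-p}$ modulo $u$. So $\KK_f$ reduces to the Serre pairing between $(\Omega^\bullet_{\log},df)$ and its dual complex $(\Omega^\bullet_{\log},-df)$. These complexes have coherent cohomology with compact support, so that pairing is perfect.
\end{proof}

\subsection{Grading structure and good basis}

\begin{definition}\label{def good}
A \emph{good basis} is a homogeneous $\C[[u]]$-basis of $\cH_f$ whose $\C$-span $E$ satisfies
\[
\KK_f(E,E)\subset\C,\qquad uN_wE\subset E\quad(w\in\ft),\qquad \nau|_E=u^{-1}A_0+A_1,
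\]
where $A_0,A_1$ are endomorphisms of $E$ and $A_1$ is diagonalizable.
\end{definition}

\begin{theorem}\label{good basis}
There is a good basis for which the eigenvalues of $A_1$ are rational.
\end{theorem}
\begin{proof}
By Proposition \ref{central pairing}, $\KK_f(C^\alpha,C^{\alpha'})\subset\C u^{\alpha+\alpha'-n}$, the pairing being zero if $\alpha+\alpha'\notin\Z$, and $N$ is skew-adjoint. We claim that
\begin{equation}\label{selfdual}
H'=\{a\in G':\KK_f(a,H')\subset\C[u]\}.
\end{equation}
Taking leading terms shows that $\KK_f(H',H')\subset\C[u]$. For large $c$, the residue of $\KK_f$ at $u=0$ is a perfect pairing on the finite-dimensional space $\bigoplus_{n-1-c\le\alpha\le c}C^\alpha$. The image of $\cH_f$ in this space is its own orthogonal. The image of $H'$ is isotropic and has the same dimension, so it too is its own orthogonal. This proves \eqref{selfdual}.

Consider the linear operators $Y$ on $G'$ which preserve the cohomological degree and each $C^\alpha$, and satisfy
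\begin{equation}\label{grading}
[Y,u]=u,\qquad YH'\subset uH',\qquad [Y,N]=-N,\qquad [Y,N_w]=-N_w.
\end{equation}
They form an affine space. It is not empty: take the gradings of Theorem \ref{degeneration} for $0\le\alpha<1$ and extend by the first rule. Define $Y^*$ by
\[
\KK_f(Y^*a,b)+\KK_f(a,Yb)=u\pa_u\KK_f(a,b).
\]
Then $Y^*$ preserves the degree and each $C^\alpha$, and $[Y^*,u]=u$. For $a,b\in H'$ we get $\KK_f(Y^*a,b)\in u\C[u]$, so $Y^*H'\subset uH'$ by \eqref{selfdual}. If $N'$ is $N$ or $N_w$, skew-adjointness gives
\[
\KK_f([Y^*,N']a,b)=-\KK_f(a,[Y,N']b)=-\KK_f(N'a,b).
\]
Thus $Y\mapsto Y^*$ is an affine involution of our space. Replacing $Y$ by $(Y+Y^*)/2$, we may assume $Y=Y^*$.

By \eqref{grading}, $Y$ acts by $j$ on the $j$-th graded piece of the finite filtration $u^jH'\cap C^\alpha$. So $Y$ is diagonalizable, and $B=\ker Y$ satisfies $G'=B[u,u^{-1}]$ and $H'=B[u]$. Since $Y=Y^*$, we have $\KK_f(B,B)\subset\C$. Successively removing leading terms gives $G=\cH_f\oplus u^{-1}B[u^{-1}]$. Hence
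\[
E=\cH_f\cap B[u^{-1}]
\]
maps isomorphically onto both $\cH_f/u\cH_f$ and $B[u^{-1}]/u^{-1}B[u^{-1}]$, and $E[u^{-1}]=B[u^{-1}]$.

Now $\KK_f(E,E)\subset\C[[u]]\cap\C[u^{-1}]=\C$. The operator $uN_w$ preserves $\cH_f$ and $B$, so it preserves $E$. Finally $\nau E\subset u^{-1}\cH_f\cap E[u^{-1}]=u^{-1}E\oplus E$. The component $A_1$ is the action on $B[u^{-1}]/u^{-1}B[u^{-1}]$. Since $NB\subset u^{-1}B$, this action is multiplication by $\alpha$ on $B\cap C^\alpha$.
\end{proof}

\section{Deformation theory}\label{deformation}

\subsection{Unfolding}\label{unfolding}
Let $\RT=\C[[P]][[t]]$, where $t=(t^a)$ is a finite set of graded variables. Let $\cI$ be its maximal ideal and $\RT_k=\RT/\cI^{k+1}$. All constructions below are made over $\RT_k$, compatibly with $k$. A statement over $\RT$ refers to the inverse limit.

Each chart $U_i$ has a toric deformation over $\C[P]/\fm^{k+1}$. Its relative log forms and polyvector fields, tensored with $\A$, give algebras $\B_i$ and $\cP_i$. Two log smooth deformations of a Stein open set are isomorphic, and their automorphisms are the exponentials of the relative log derivations that vanish modulo $\fm$ \cite{Kato, Felten}. Such a derivation $\xi$ with coefficients in $\A^0$ still acts, on $\B_i$ by $\cL_\xi=[\delta,\iota_\xi]$ and on $\cP_i$ by the Schouten bracket. These actions are $\A$-linear and respect $\delta$, products and contraction.

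We glue the pairs $(\B_i,\cP_i)$ by isomorphisms $e^{\xi_{ij}}\psi_{ij}$, where $\psi_{ij}$ is an isomorphism of deformations. Suppose the cocycle condition holds modulo $\fm^k$. Its failure at the next order is a \v Cech $2$-cocycle with values in the fine sheaf $\fm^k/\fm^{k+1}\otimes\A^0\otimes\Theta^1_{\log}$, so it can be removed by changing the $\xi_{ij}$. We obtain global sheaves $(\B,\delta)$ and $\cP$. The same argument with $1$-cocycles shows that any two such gluings are isomorphic.

Choose $F\in\Gamma(\B^0)$ lifting $f$. The lifts $w_i+\xi$ of $w\in\ft$ are defined as in Section \ref{constructions}. They are preserved by the gluing and form a torsor under a fine sheaf, so there is a global lift $\tilde w$. Now extend scalars to $\RT_k$ and put
\[
\delta_F=\delta+u^{-1}\delta F\wedge,\qquad \nabla_w=\cL_{\tilde w}+u^{-1}\tilde w(F),\qquad \nau=u\pa_u-u^{-1}F.
\]
The operators $\nabla_w$, $\nau$ and $\pa_{t^a}$ commute with $\delta_F$. They also commute with each other, except that $[\nabla_w,\nabla_{w'}]=[\delta_F,\iota_{[\tilde w,\tilde w']}]$. On cohomology they define the flat \emph{Gauss-Manin connection}.

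\begin{definition}
Let $\Omega_i$ be a holomorphic lift of $\Omega$ to the deformation of $U_i$. A section $\omega$ of $\B((u))$ is \emph{pure} if on each chart $\omega=e^{\gamma_i/u}\cdot\Omega_i$ with $\gamma_i\in\cI\cP_i[[u]]$ of degree $0$. An \emph{unfolding}, or extended deformation, is a pure $\omega$ with $\delta_F\omega=0$.
\end{definition}

In terms of $\gamma_i$, this is the extended Maurer-Cartan equation. As an example, suppose $X^\dag$ has a deformation over $\C[[P]]$ with a volume form $\tilde\Omega$, and $\tilde F$ is a holomorphic deformation of $f$ over $\RT$. Then we can take $\xi_{ij}=0$, and $e^{(\tilde F-F)/u}\tilde\Omega$ is an unfolding.

\begin{lemma}\label{pure}
Pure sections exist. Let $\omega$ be pure, put $L_\omega=\Gamma(\cP)[[u]]\cdot\omega$, and let $D$ be one of $\delta_F$, $\nabla_w$, $\nau$, $\pa_{t^a}$. Then for $\alpha\in\Gamma(\cP)[[u]]$,
\[
D\omega\in u^{-1}L_\omega,\qquad D(\alpha\cdot\omega)\equiv(-1)^{|D||\alpha|}\alpha\cdot D\omega\pmod{L_\omega}.
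\]
\end{lemma}
\begin{proof}
Identify $\cP_i((u))$ with $\B_i((u))$ by $\alpha\mapsto\alpha\cdot\Omega_i$. Then $\cL_\xi$ becomes $u^{-1}c+[\xi,-]$ with $c\in\cI\cP_i[u]$. Hence $e^{\cL_\xi}=e^{c'/u}e^{[\xi,-]}$, where $c'=\sum_{m\ge0}[\xi,-]^mc/(m+1)!$, and this operator preserves purity. So does $\psi_{ij}$, which multiplies the volume form by a unit $h=e^{(u\log h)/u}$. The local pure sections therefore form a torsor under the degree $0$ part of the fine sheaf $\cI\cP[[u]]$, and a global one exists.

Under the same identification, each $D$ has the shape
\[
u^{-1}c+D_1+uD_2.
\]
Here $c\in\cP_i[[u]]$, and $D_j$ is a differential operator of order at most $j$ on the algebra $\cP_i[[u]]$, with $[D_1,u]\in\C u$ and $[D_2,u]=0$. The term $D_2$ occurs only for $\delta_F$, where it is the divergence with respect to $\Omega_i$. The conjugate
\[
e^{-\gamma_i/u}De^{\gamma_i/u}=D+[D,\gamma_i/u]+\tfrac12[[D,\gamma_i/u],\gamma_i/u]
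\]
has the same shape, and this gives both assertions.
\end{proof}

\begin{lemma}[Deligne extension]\label{deligne}
There is a canonical identification
\[
H(\Gamma(\B)((u)),\delta_F)=\RT_k\otimes G
\]
under which $\nabla_w=w+N_w$, while $\pa_{t^a}$ acts on the first factor and $\nau$ on the second. In the same way $H(\Gamma_c(\B),\delta)=\RT_k\otimes H(\Gamma_c(\B_0),\delta)$.
\end{lemma}
\begin{proof}
These complexes are constant in $t$, so we may omit $t$. Filter by the ideals $(q^\beta:\langle v,\beta\rangle\ge j)$. The cohomology of the $j$-th graded piece is a sum of copies of $G$, and $\nabla_v-j$ is nilpotent on it. The differentials of the spectral sequence commute with $\nabla_v$, so they vanish. It follows that the generalized kernel of $\nabla_v$ maps isomorphically onto $G$ and freely generates the cohomology. It is preserved by the other operators because they commute with $\nabla_v$. The second assertion is proved in the same way, using the nilpotence in Proposition \ref{hodge module}.
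\end{proof}

For an unfolding $\omega$, define $\KS(\pa_{t^a})\in\Jac(f)$ by $\KS(\pa_{t^a})\cdot\Omega=u\pa_{t^a}\omega$ in the cohomology of $L_\omega/(u,\cI)L_\omega$. We call $\omega$ \emph{complete} if these classes form a basis of $\Jac(f)$. We call it \emph{universal} if they do so together with the images under $\kappa$ of a basis of $\ft$.

\begin{theorem}[Unobstructedness and freeness]\label{unobstructed}
Every unfolding over $\RT_{k-1}$ extends to $\RT_k$, and complete unfoldings exist. For any unfolding, $\cH_\omega:=H(L_\omega)$ is a free $\RT_k[[u]]$-submodule of $\RT_k\otimes G$ with reduction $\cH_f$. Over $\RT$ it is preserved by $u\nabla_w$, $u\pa_{t^a}$ and $u\nau$.
\end{theorem}
\begin{proof}
Put $J=\cI^k/\cI^{k+1}$ and extend the given unfolding to a pure $\omega$ over $\RT_k$. By Lemma \ref{pure}, $\delta_F\omega$ is a cocycle in $J\otimes u^{-1}L_0$. Its class maps to zero under
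\[
J\otimes u^{-1}\cH_f\longrightarrow J\otimes G\longrightarrow H(\Gamma(\B)((u)),\delta_F).
\]
Both maps are injective, by Theorem \ref{degeneration} and Lemma \ref{deligne}. So $\delta_F\omega=\delta_f(u^{-1}\eta\cdot\Omega)$ for some $\eta\in J\otimes\Gamma(\cP_0)[[u]]$, and $e^{-\eta/u}\cdot\omega$ is an unfolding.

At order $k=1$, take a solution independent of $t$ and add $u^{-1}\sum t^ab_a$, where the $b_a$ are cocycles representing a basis of $\cH_f$ and $\deg t^a=-\deg b_a$. Any extension of the result is complete.

Finally, filter $L_\omega\subset\Gamma(\B)((u))$ by the powers of $\cI$. On the first pages of the spectral sequences we get the inclusion $\gr\RT_k\otimes\cH_f\subset\gr\RT_k\otimes G$. The second sequence degenerates by Lemma \ref{deligne}, so the first does too. This gives injectivity and freeness. The last assertion follows from Lemma \ref{pure}.
\end{proof}

\subsection{The higher residue pairing of an unfolding}

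\begin{proposition}\label{family pairing}
Let $\KK$ be the $\RT_k$-bilinear extension of $\KK_f$ to $\RT_k\otimes G$. For every unfolding $\omega$ we have $\KK(\cH_\omega,\cH_\omega)\subset\RT_k[[u]]$.
\end{proposition}
\begin{proof}
By Lemmas \ref{trace} and \ref{deligne}, $\Tr$ extends to a horizontal $\RT_k$-linear functional on $H(\Gamma_c(\B),\delta)$. Classes again have representatives in $\Gamma_c(\cP)[[u]]\cdot\omega$, as one sees by filtering by powers of $\cI$. So \eqref{pairing} defines a horizontal pairing on $\RT_k\otimes G$. Its value on two elements of $G$ is killed by each $\pa_{t^a}$ and by a power of $v$, and is therefore constant. Hence this pairing is $\KK$.

It remains to show that $a\wedge\bar b\in u^n\B[[u]]$ for $a=\alpha\cdot\omega$ and $b=\beta\cdot\omega$ in $L_\omega$. This is a local statement. Write $\cP_i=\cO'[\theta_1,\dots,\theta_n]$, where the $\theta_j$ form a frame of relative log derivations and $\cO'$ is the part of polyvector degree $0$. Regard $\alpha$, $\beta$, $\gamma_i$ as functions of $(u,\theta)$. Let $\iota'_j$ and $\iota''_j$ be contraction with $\theta_j$ in the two factors of $\B_i\otimes_{\cO'}\B_i$. Then $a\otimes\bar b$ equals
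\[
\pm\,\alpha(u,u\iota')\,\beta(-u,-u\iota'')\exp\Bigl(\frac{\gamma_i(u,u\iota')-\gamma_i(-u,-u\iota'')}{u}\Bigr)(\Omega_i\otimes\Omega_i).
\]
Let $S$ be the commutative algebra generated over $\cO'[[u]]$ by the $u\iota'_j$ and the $\sigma_j=\iota'_j+\iota''_j$. Since $-u\iota''_j=u\iota'_j-u\sigma_j$, the numerator lies in $uS$, and the whole operator lies in $S$.

Apply a product of $m$ of the $u\iota'_j$ to $\Omega_i\otimes\Omega_i$ and take the wedge product. The result is zero unless $m=n$, and in that case it is divisible by $u^n$. The wedge product turns $\sigma_j$ into contraction with $\theta_j$, which does not involve $u$. This proves the claim.
\end{proof}

Thus $(\cH_\omega,\nabla,\KK)$ is a log semi-infinite variation of Hodge structure.

\subsection{Logarithmic Frobenius manifold}
Fix the span $E$ of a good basis. We have $E\cong\Jac(f)\cdot\Omega$, the algebra $\Jac(f)$ is local, and $A_1$ is diagonalizable. So some eigenvector $e_0\in E$ of degree $0$ generates $\Jac(f)\cdot\Omega$. Complete it to a homogeneous basis $(e_a)$ with $A_1e_a=\alpha_ae_a$, and put $g_{ab}=\KK_f(e_a,e_b)$. By Proposition \ref{central pairing}, $g_{ab}=0$ unless $\alpha_a+\alpha_b=n$.

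For $w\in\ft$ put $D_w=uN_we_0\in E$. Lemma \ref{pure} gives $D_w\equiv\kappa(w)\cdot e_0$ modulo $u$. From $[\nau,N_w]=0$ we get $A_1D_w=(\alpha_0+1)D_w$.

Let $\omega$ be a complete unfolding over $\RT$, and put
\[
\cG=\varprojlim\RT_k\otimes G,\qquad \cG_-=\varprojlim\RT_k\otimes u^{-1}E[u^{-1}].
\]
The submodule $\cG_-$ is preserved by the connection, and $\cG=\cH_\omega\oplus\cG_-$ by Theorem \ref{unobstructed}. So there is a unique $s_a\in\cH_\omega\cap(e_a+\cG_-)$, and the $s_a$ form a basis of $\cH_\omega$. They are found order by order: starting from any lift of $e_a$ to $\cH_\omega$, one subtracts at each order a lift of the part of the error that is regular in $u$. The \emph{primitive form} is
\[
\zeta=s_0=e_0+u^{-1}\sum_a\tau^ae_a+O(u^{-2}),\qquad\tau^a\in\cI.
\]

\begin{proposition}\label{primitive}
The $\tau^a$ are coordinates on $\RT$ over $\C[[P]]$. Use the coordinates $(q,\tau)$ from now on, and write $\pa_a=\pa/\pa\tau^a$ and $\pa_e=\sum c^a\pa_a$ for $e=\sum c^ae_a$. Then there are $m_{ab}^c\in\RT$ such that
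\begin{gather}
u\pa_a\zeta=s_a,\qquad u\pa_as_b=\sum_cm_{ab}^cs_c,\qquad \KK(s_a,s_b)=g_{ab},\label{flat}\\
\nabla_w\zeta=\pa_{D_w}\zeta,\qquad(\nau+\mathsf E)\zeta=\alpha_0\zeta,\label{euler}
\end{gather}
where $\mathsf E=\sum_a(1+\alpha_0-\alpha_a)\tau^a\pa_a-\pa_{A_0e_0}$. The series $\zeta(q,\tau)$ does not depend on the complete unfolding.
\end{proposition}
\begin{proof}
At the origin, $u\pa_{t^b}\zeta$ lies in $\cH_f\cap E[u^{-1}]=E$, so it equals $\sum_a(\pa_{t^b}\tau^a)(0)e_a$. By Lemma \ref{pure} it is congruent to $\KS(\pa_{t^b})\cdot e_0$ modulo $u$. These classes form a basis, so the Jacobian of $\tau$ is invertible.

An element of $\cH_\omega\cap u\cG_-$ whose $u^0$-coefficient is $\sum c^ae_a$ equals $\sum c^as_a$. Apply this to
\[
u\pa_a\zeta,\qquad u\pa_as_b,\qquad u(\nabla_w-\pa_{D_w})\zeta,\qquad u(\nau+\mathsf E-\alpha_0)\zeta.
\]
The first has $u^0$-coefficient $e_a$, and the last two have $u^0$-coefficient $0$. Also $\KK(s_a,s_b)=g_{ab}+O(u^{-1})$ is regular in $u$ by Proposition \ref{family pairing}. This proves \eqref{flat} and \eqref{euler}.

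Let $\omega'$ be another complete unfolding. We may assume that it uses the same gluing and, after multiplying by $e^{(F'-F)/u}$, the same $F$. After a linear change of $t$, it has the same classes $\KS(\pa_{t^a})$. Then $(1-\lambda)\omega+\lambda\omega'$ is an unfolding over $\RT_1[\lambda]$. The proof of Theorem \ref{unobstructed} extends it to each $\RT_k[\lambda]$. At each order we add the linear interpolation of the errors at $\lambda=0,1$, so that the extension restricts to $\omega$ and $\omega'$. The construction above now gives $\zeta(\lambda,q,\tau)$. The proof of Lemma \ref{pure} applies to $\pa_\lambda$, so $u\pa_\lambda\zeta$ lies in the lattice. It also lies in $\cG_-$, and hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) consists of Theorem \ref{degeneration}, Proposition \ref{central pairing} and Theorem \ref{good basis}. Part (2) consists of Theorem \ref{unobstructed} and Proposition \ref{primitive}. The last sentence of the theorem is proved in Section \ref{examples}.

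For (3), put $\pa_a\circ\pa_b=\sum m_{ab}^c\pa_c$. By \eqref{flat}, this product is commutative and has unit $\pa_0$. At the origin it is the product of $\Jac(f)$, by Lemma \ref{pure}. Differentiating $\KK(s_b,s_c)=g_{bc}$ shows that the constant metric $g$ is invariant. In the identity $[\pa_a,\pa_b]s_c=0$, the coefficient of $u^{-2}$ gives associativity and that of $u^{-1}$ gives potentiality. Applying $u\pa_a\,u\pa_b$ to \eqref{euler} gives
\begin{equation}\label{divisor}
w\,m_{ab}^c=\pa_{D_w}m_{ab}^c,\qquad \mathsf E\,m_{ab}^c=(\alpha_a+\alpha_b-\alpha_c-\alpha_0)m_{ab}^c.
\end{equation}
The second equation says that $\mathrm{Lie}_{\mathsf E}(\circ)=\circ$, and we also have $\mathrm{Lie}_{\mathsf E}(g)=(2+2\alpha_0-n)g$. So $\mathsf E$ is an Euler field.

Let $P'\subset P$ be the toric submonoid annihilated by $\ker\kappa$. Choose $w_1,\dots,w_r\in\ft$ restricting to a basis of $\Hom(P'^{gp},\C)$. The $D_{w_i}$ are linearly independent eigenvectors with eigenvalue $\alpha_0+1$, so we may take $e_i=D_{w_i}$ for $1\le i\le r$. Let $\tau'$ denote the coordinates other than $\tau^1,\dots,\tau^r$. By the first equation in \eqref{divisor}, $m_{ab}^c$ is a power series in $\tau'$ and in
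\[
\hat q^{\,\beta}=q^\beta\exp\sum_{i=1}^r\langle w_i,\beta\rangle\tau^i,\qquad\beta\in P'.
\]
Let $\ST=\Spf\C[[P']][[\tau']]$, with monomials $\hat q^{\,\beta}$. On this ring $\pa_i$ acts as the log derivation $w_i$ for $1\le i\le r$. So the $\pa_a$ form a frame of the log tangent sheaf of $\ST$. The coefficients of $\mathsf E$ do not involve $\tau^1,\dots,\tau^r$. Hence $(\circ,g,\pa_0,\mathsf E)$ is a logarithmic Frobenius structure on $\ST$.

If $\kappa$ is injective, then $P'=P$ and $\ST$ is identified with the slice $\tau^1=\dots=\tau^r=0$. The restriction of $\omega$ to this slice is a universal unfolding.
\end{proof}

\subsection{Log LG models of singular toric varieties}
Let $\Sigma$ be a complete fan in $\mathbb R^n$, not necessarily simplicial. Let $\varphi:\Z^n\to P^{gp}$ be an integral, strictly $P$-convex, $\Sigma$-piecewise linear function; with $P=\N$, such a function exists whenever $\Sigma$ is projective. Put $Q=\{(m,\varphi(m)+p):m\in\Z^n,\ p\in P\}$. Then $X_Q$ is the union of the varieties $\Spec\C[\sigma\cap\Z^n]$ for $\sigma\in\Sigma$. Let $0$ be its torus fixed point.

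\begin{corollary}\label{toric}
Let $f$ be any germ on $(X_Q,0)$ with an isolated log critical point, and let $h_a$ represent a basis of $\Jac(f)$. Lift $f$ and the $h_a$ to $\Spec\C[Q]$. Then $f+\sum t^ah_a$ carries a primitive form, which defines a logarithmic Frobenius manifold of dimension $\dim\Jac(f)$. This applies to $f=\sum_\rho c_\rho z^\rho$, summed over the primitive generators of the rays, for general coefficients $c_\rho$.
\end{corollary}
\begin{proof}
The ring $\C[Q]$ is free over $\C[P]$ with reduced central fiber, which gives (S). Completeness of $\Sigma$ gives (V). As $X_Q$ is Cohen-Macaulay, $\Jac(f)$ is concentrated in degree $0$. Taking for $F$ the lift of $f$, the form $e^{\sum t^ah_a/u}\Omega$ is a complete unfolding, and Proposition \ref{primitive} applies to it.

On each orbit other than $0$, some $z^\rho$ vanishes nowhere. By Bertini's theorem, a general $\sum c_\rho z^\rho$ has no critical point with value $0$ on such an orbit. Since $f$ is locally constant on its critical set, the critical point $0$ is isolated.
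\end{proof}

\begin{remark}\label{comparison}
For a smooth fan and $f=\sum z_i$, as in \cite{CMW}, the space $E$ is unique. Indeed, $\xi=\sum z_i\pa_{z_i}$ lifts the first Chern class $c_1\in\ft$, and $\nau+N_{c_1}=u\pa_u+L_\xi$ is the weight operator. It preserves $\cH_f$ and maps $E$ to $E\oplus u^{-1}E$, so it preserves $E$. Hence $E$ contains the line $\C\Omega$ of weight $0$. The image of $\kappa$ generates the algebra $\Jac(f)$, so $E$ is the smallest subspace that contains $\Omega$ and is stable under all $uN_w$. By \cite[Lemma 3.2]{CMW}, this is the span of the monomial basis used there.
\end{remark}

\subsection{The three conditions cannot be dropped}\label{examples}
Each of the following log LG models satisfies two of the three conditions.

\begin{example}[Without (V)]
Let $P=0$ and $Q=\{(a,b)\in\Z^2:0\le a\le3b\}$. Let $X=\Spec\C[Q]$ with its toric log structure, and $f=z^{(0,1)}+z^{(3,1)}$. The critical set is the origin, and
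\[
\Jac(f)=\C[Q]/(z^{(0,1)},z^{(3,1)})\cong\C[x,y]/(x,y)^2.
\]
This algebra has a two-dimensional socle. So no trace makes it a Frobenius algebra, and there is neither a perfect residue pairing nor a Frobenius manifold.
\end{example}

\begin{example}[Without (S)]
Let $X=\Spec\C[x]/(x^2)$ be the central fiber of $q=x^2$, with $P=\N$ and $f=0$. The residue of $q\pa_q$ has eigenvalues $0$ and $1/2$, so it is not skew-adjoint for any perfect pairing.
\end{example}

\begin{example}[Without (K)]
Let $X$ be the Iwasawa manifold, with $P=0$ and $f=0$. Its canonical bundle is trivial, but it carries a holomorphic $1$-form that is not closed. So the Hodge-to-de Rham spectral sequence does not degenerate, and $\cH_f$ has torsion.
\end{example}

\appendix

\section{The Hodge module of a log smooth space}\label{app hodge}

We use mixed Hodge modules on analytic spaces as in \cite{S88, S90}. Consider a Hodge module on $W\times\C$, with last coordinate $y$. We let $y$ and $\pa_y$ act on the left, and index the decreasing $V$-filtration so that $\pa_yy-\alpha$ is nilpotent on $\gr_V^\alpha$. For a function on $W$, the $V$-filtration is taken after the graph embedding.

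\begin{proof}[Proof of Proposition \ref{hodge module}]
\emph{Step 1: one chart.} Let $(\XT,q)$ be as in Section \ref{constructions}. Replacing $v$ by a multiple changes neither $X_Q$ nor $\Omega^\bullet_{\log}$. By \cite{KKMS} we may thus assume, for all of our finitely many charts, that there is a projective toric resolution $\pi:\tilde\XT\to\XT$ on which $\tilde X=\{q=0\}$ is a reduced normal crossing divisor.

Let $\Psi$ be the nearby cycles along $q$ of the intersection Hodge module of $\XT$. Let $\cN$ be the graph embedding of that intersection module; its lowest Hodge piece is $\omega_\XT$. We claim that $\Psi=\gr^1_V\cN$, that $\omega_\XT\subset V^1\cN$, and that the map
\begin{equation}\label{augmentation}
\Omega^n_{\log}\xrightarrow{\ dq\wedge\ }\omega_\XT/q\,\omega_\XT\longrightarrow\gr_V^1\cN
\end{equation}
makes \eqref{induced} a filtered resolution of $\Psi$.

Suppose first that $\XT$ is smooth and $q=x_0\cdots x_k$. Let $e=dx_0\wedge\dots\wedge dx_n$ be the generator of $\cN$, and write $\D=\D_\XT$. The Bernstein polynomial of $q$ is $(s+1)^{k+1}$, and $x_0\pa_0q=q$. So $V$ jumps only at integers, $V^1\cN=e\D$ and $V^2\cN=eq\D$. The commuting vector fields
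\[
\theta_i=x_i\pa_i-x_0\pa_0\quad(1\le i\le k),\qquad\theta_i=\pa_i\quad(k<i\le n)
\]
kill $e$. Together with $q$, their symbols cut out a set of codimension $n+1$, and so form a regular sequence. Hence $\gr^F\D/(\theta_1,\dots,\theta_n)$ has no $q$-torsion. Its map to $\gr^F\cN$ is bijective where $q\ne0$, and therefore injective. It follows that, as filtered modules,
\[
V^1\cN=\D\Big/\sum\theta_i\D,\qquad\gr_V^1\cN=\D\Big/\Bigl(q\D+\sum\theta_i\D\Bigr).
\]
By regularity, the Koszul complex of the $\theta_i$ on $\D/q\D$ is a filtered resolution of $\gr_V^1\cN$. This complex is \eqref{induced}, because the $\theta_i$ form a frame of $\Theta^1_{\log}$.

In general, we push this resolution forward from $\tilde\XT$. Log forms pull back under $\pi$, and $R\pi_*\cO_{\tilde X}=\cO_{X_Q}$ because toric singularities are rational. Filtered direct images commute with taking induced complexes \cite[\S2.3]{S88}, so the direct image of the resolution is \eqref{induced}. Projective direct images of mixed Hodge modules are strict and commute with nearby cycles \cite[Theorem 2.14]{S90}. As $\pi$ is an isomorphism where $q\ne0$, the direct image of the nearby cycles on $\tilde\XT$ is $\Psi$. Since $\pi_*\omega_{\tilde\XT}=\omega_\XT$, the resulting map is \eqref{augmentation}. This proves the claim.

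\emph{Step 2: gluing.} The top cohomology of \eqref{induced} is a filtered $\D$-module $M$ defined on all of $X$. Step 1 gives it, on each chart, a rational structure, a weight filtration $\mathsf W$ and the canonical polarizations of $\gr^{\mathsf W}\Psi$. We check that these agree near a point $x\in U_i\cap U_j$.

Write $\XT_j=\Spec\C[Q']$. After base change along $v$, the chart $U_j$ is a homomorphism from $Q'$ to the stalk of the log structure of $X$ at $x$. Since $Q'^{gp}/\Z q$ is free, it lifts to the log structure of $\XT_i$ with $q\mapsto q$. This lift is a map of germs $\XT_i\to\XT_j$ over the $q$-line which is the identity on $X$. By flatness it is an isomorphism. It induces an isomorphism $\Psi_i\cong\Psi_j$ that preserves all the structures and commutes with \eqref{augmentation}. As $\Omega^n_{\log}$ generates $M$, this isomorphism is the identity of $M$. So $M$ is a graded-polarizable mixed Hodge module.

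\emph{Step 3: residues.} The differential operator $\cL_{\tilde w}$ induces an endomorphism of the tensor product of $\A$ with \eqref{induced}. The projection to $\A\otimes M$ kills the image of $\iota_\xi$, and hence that of $[\delta,\iota_\xi]$. So it intertwines this endomorphism with a global endomorphism $N_w$ of $M$, which is induced locally by any holomorphic lift of $w$. Since $L_{w_i}$ has order one, $N_wF_j\subset F_{j+1}$. The remaining assertions can be checked on $X_Q$.

For each irreducible component of $X_Q$, some toric lift of $w$ acts by zero on the log forms of that component. The Lie derivatives of these lifts commute, and their product vanishes because $X_Q$ is reduced. Hence $N_w$ is nilpotent.

Now let $w$ and $w_i$ be integral, and let $a:\C^*\times X_Q\to X_Q$ be the action generated by $w_i$. Embed $X_Q$ equivariantly in an affine space, with generating vector field $\xi$. Then \eqref{induced} is equivariant, and
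\[
N_w(\eta\otimes D)=\bigl(L_\xi\eta\otimes D+\eta\otimes[\xi,D]\bigr)+\eta\otimes D\xi.
\]
So $N_w$ is the difference between the two actions of $\xi$ on $M$, one from equivariance and one from the $\D$-module structure. This means that $a^*M$ is $\cO_{\C^*}\boxtimes M$ with the connection $d\pm N_w\,ds/s$, where $s$ is the coordinate on $\C^*$. Thus $\DR(M)$ is monodromic in the sense of \cite{Verdier}, with monodromy $\exp(\pm2\pi\sqrt{-1}N_w)$.

This monodromy is defined topologically, so $2\pi\sqrt{-1}N_w$ is rational. It is also functorial on the subquotients of $\DR(M)$. So it preserves $\mathsf W$ and acts by a scalar on each simple summand of the semisimple object $\gr^{\mathsf W}M$. As $N_w$ is nilpotent, it is zero on $\gr^{\mathsf W}M$.

On the other hand, $a^*M[1]$ is an algebraic mixed Hodge module. Its nearby cycles at $s=0$ therefore admit a relative monodromy filtration \cite[\S2.2, \S4]{S90}. That is, the monodromy filtration of $N_w$ relative to $\mathsf W$ exists. Since $N_w$ is zero on $\gr^{\mathsf W}M$, this filtration is $\mathsf W$ itself, and so $N_w\mathsf W_k\subset\mathsf W_{k-2}$. Hence $N_w$ is a morphism $M\to M(-1)$.
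\end{proof}

\section{Vanishing cycles and the Brieskorn lattice}\label{app micro}

We embed open subsets of $X$ in manifolds $W\times\C$ with last coordinate $y=f$. We need three facts.
\begin{enumerate}
\item[(a)] The map $y:F_jV^\alpha M\to F_jV^{\alpha+1}M$ is bijective for $\alpha>0$. The map $\pa_y:F_j\gr_V^\alpha M\to F_{j+1}\gr_V^{\alpha-1}M$ is bijective for $\alpha<1$. The filtration $F$ on $\gr_V^\alpha M$ is good over $\D_W$ \cite[\S3.2]{S88}.
\item[(b)] Up to shifts of $F$, the sum $\bigoplus_{0\le\alpha<1}\gr_V^\alpha M$ underlies a graded-polarizable mixed Hodge module $\phi_fM$, functorially in $M$. The semisimple part of the monodromy is an automorphism of it, and the nilpotent part of $\pa_yy$ is a morphism to $\phi_fM(-1)$ \cite[\S2]{S90}.
\item[(c)] For a graded-polarizable mixed Hodge module with compact support in class $\mathcal C$, the filtered complex $R\Gamma\DR$ is strict, and its cohomology carries a functorial mixed Hodge structure.
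\end{enumerate}
For (c), the mixed case follows from the pure case by \cite[Proposition 2.15]{S90}. An irreducible subspace of a space in class $\mathcal C$ has a projective resolution by a compact K\"ahler manifold \cite{Var}. By Saito's structure and decomposition theorems \cite{S88, S90}, a pure module with that strict support is a summand of the direct image of a polarizable Hodge module with normal crossing singularities on such a manifold. There (c) is a theorem of Kashiwara-Kawai \cite{KK}; see \cite[\S1.2]{Mochizuki} for a complete treatment. If $Z$ is Moishezon, the manifold can be taken projective, and \cite[Th\'eor\`eme 5.3.1]{S88} suffices.

Near a point outside $Z$, the flow of a relative toric vector field preserves $X^\dag$ and is transverse to the fibers of $f$. So $\phi_fM$ is supported on $Z$, and (c) applies to it.

\begin{proof}[Proof of Theorem \ref{degeneration}]
\emph{Step 1: microlocalization.} For a filtered right $\D_{W\times\C}$-module $\cN$, let $\Tw(\cN)$ be the complex $\bigoplus_ju^jF_j\DR(\cN)$ with $\pa_y$ replaced by $\pa_y+u^{-1}$. There are quasi-isomorphisms of complexes of torsion-free $\C[u]$-modules
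\[
\Bigl(\bigoplus_pu^{n-p}\Omega^p_{\log}[u],\ d+u^{-1}df\Bigr)\longleftarrow\Tw(\Omega^\bullet_{\log}[n]\otimes\D)\longrightarrow\Tw(M).
\]
The second comes from Proposition \ref{hodge module}. The first sends $\eta\otimes D$ to $e^{-y/u}D(e^{y/u})\eta$, and it is a quasi-isomorphism because $\Tw(\D)$ is a Koszul resolution of $\cO[u]e^{y/u}$. After tensoring with $\A$, both maps commute with $u\nau$ and $uN_w$; see Step 3 of Appendix \ref{app hodge}.

Let $\cK$ be the de Rham complex of $M$ in the directions of $W$. It carries $F$, $V$, $y$, $\pa_y$ and $N_w$, and $F_{-1}\cK=0$. Put
\[
\tilde\cK=\cK[\pa_y^{-1}],\qquad u=-\pa_y^{-1},\qquad F_p\tilde\cK=\bigcup_{j\ge0}u^jF_{p+j}\cK,\qquad V^\alpha\tilde\cK=\bigcup_{j\ge0}u^jV^{\alpha-j}\cK.
\]
The complex $\Tw(M)$ is the cone of the injective map
\[
\pa_y+u^{-1}:\bigoplus_ju^jF_{j-1}\cK\longrightarrow\bigoplus_ju^jF_j\cK,
\]
whose cokernel is $F_0\tilde\cK$. The operator $\nau=u\pa_u-y/u$ sends $u^jx$ to $u^j(j+\pa_yy)x$ for $x\in\cK$. So $\nau-\alpha$ is nilpotent on $\gr_V^\alpha\tilde\cK$. By (a), $(\gr_V^\alpha\tilde\cK,F)=(\gr_V^\alpha\cK,F)$ for $\alpha<1$, and $F_0\gr_V^\alpha\tilde\cK=0$ for $\alpha<0$. Hence
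\begin{equation}\label{inclusion}
u^mF_0\tilde\cK\subset V^m\tilde\cK.
\end{equation}

We make these complexes global by the \v Cech construction of \cite[\S2.3]{S88}. Choose embeddings $U_i\subset W_i$, and embed $U_I=\bigcap_{i\in I}U_i$ in $(\prod_{i\in I}W_i)\times\C$. For $I\subset I'$, the projection induces a bifiltered quasi-isomorphism $\cK_{I'}\to\cK_I|_{U_{I'}}$ that commutes with all the maps and operators above. Extend by zero and take the total complex, which we again call $\cK$. Now put
\[
\mathsf C=\Gamma(Z,\A\otimes\tilde\cK),\qquad\Lambda=F_0\mathsf C.
\]
The functor $\Gamma(Z,\A\otimes-)$ is exact and commutes with filtered colimits. Modulo $u^m$, the cohomology sheaves of $F_0\tilde\cK$ are supported on $Z$. So $H(L_0/u^mL_0)=H(\Lambda/u^m\Lambda)$. These spaces are finite-dimensional, and therefore
\[
\cH_f=\varprojlim_mH(\Lambda/u^m\Lambda).
\]

\emph{Step 2: comparing two completions.} The filtrations in (a) are good and $Z$ is compact. So there is an integer $c\ge0$ such that $\gr^F_j\gr_V^\alpha\cK$ is acyclic along $Z$ whenever $j\ge c$ and $0\le\alpha<2$.

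Let $j\ge c$. At a point of $Z$, the complex $\gr_j^FV^1\cK$ consists of finitely generated $\cO_{W\times\C}$-modules and has linear differentials. By (a), $y$ is injective on it, with cokernel $\gr_j^F(V^1\cK/V^2\cK)$. This cokernel is acyclic, so $\gr_j^FV^1\cK$ is acyclic by Nakayama's lemma.

Now let $j\ge l\ge c$ be integers. For $l-j\le\alpha<1$, fact (a) gives
\[
\gr^F_j\gr_V^\alpha\cK\cong\gr^F_{j+\lfloor\alpha\rfloor}\gr_V^{\alpha-\lfloor\alpha\rfloor}\cK,
\]
which is acyclic. Hence $\gr_j^FV^{l-j}\cK$ is acyclic along $Z$, and so is its colimit over $j$, which is $\gr_0^FV^l\tilde\cK$. It follows that
\[
\Lambda/u^m\Lambda\longrightarrow\Lambda/(u^m\Lambda+V^l\Lambda)
\]
is a quasi-isomorphism for $l\ge c+m$. Together with \eqref{inclusion}, this gives
\begin{equation}\label{limit}
\cH_f=\varprojlim_lH(\Lambda/V^l\Lambda).
\end{equation}

\emph{Step 3: strictness.} Put $C^\alpha=H(\gr_V^\alpha\mathsf C)$, so that $uC^\alpha=C^{\alpha+1}$ and
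\[
\bigoplus_{0\le\alpha<1}C^\alpha=\mathbb H(Z,\DR\phi_fM).
\]
The operator $\nau$ has different eigenvalues on different $C^\alpha$. So the spectral sequence of $V$ on $\mathsf C/V^l\mathsf C$ degenerates, and canonically $H(\mathsf C/V^l\mathsf C)=\bigoplus_{\alpha<l}C^\alpha$. By (c), $H(\gr_V^\alpha\Lambda)$ injects into $C^\alpha$, with image $F_0C^\alpha$. So the spectral sequence of $\Lambda/V^l\Lambda$ degenerates as well, and $H(\Lambda/V^l\Lambda)$ injects into $\bigoplus_{\alpha<l}C^\alpha$ with graded pieces $F_0C^\alpha$.

By \eqref{limit}, $\cH_f$ is then a closed $\C[[u]]$-submodule of $\bigoplus_{0\le\alpha<1}C^\alpha((u))$ whose leading terms span $\bigoplus F_0C^\alpha$. We have $F_0C^\alpha=0$ for $\alpha<0$ and $F_0C^\alpha=C^\alpha$ for large $\alpha$. So $\cH_f$ is a lattice in this space. This proves freeness and assertion (1).

Moreover $u^jH'\cap C^\alpha=F_{-j}C^\alpha$, which is the Hodge filtration up to a shift. By (b), (c) and Proposition \ref{hodge module}, the operator $N$ and the $N_w$ with $w$ integral are morphisms of type $(-1,-1)$ of the mixed Hodge structure $\mathbb H(Z,\DR\phi_fM)$. Deligne's splitting $I^{p,q}$ \cite[Lemme 1.2.11]{Deligne} is functorial, so it is compatible with these morphisms and with the eigenspaces $C^\alpha$ of the semisimple monodromy. The integral $w$ span $\ft$, so the grading by $p$ proves assertion (2).
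\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} S. Barannikov, \emph{Quantum periods I. Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. (2001), 1243--1264.

\bibitem{BK} S. Barannikov and M. Kontsevich, \emph{Frobenius manifolds and formality of Lie algebras of polyvector fields}, Int. Math. Res. Not. (1998), 201--215.

\bibitem{CLM} K. Chan, N. C. Leung and Z. N. Ma, \emph{Geometry of the Maurer-Cartan equation near degenerate Calabi-Yau varieties}, J. Differential Geom. 125 (2023); arXiv:1902.11174.

\bibitem{CMW} K. Chan, Z. N. Ma and H. Wen, \emph{A perturbative construction of primitive forms from log Landau-Ginzburg mirrors of toric manifolds}, arXiv:2312.04239.

\bibitem{Chen} Q. Chen, \emph{Limits of Hodge structures via holonomic D-modules}, arXiv:2103.03983.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020); arXiv:1606.07254.

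\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{DS} A. Douai and C. Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier 53 (2003), 1055--1116.

\bibitem{Felten} S. Felten, \emph{Log smooth deformation theory via Gerstenhaber algebras}, Manuscripta Math. 167 (2022); arXiv:2001.02995.

\bibitem{Fujisawa} T. Fujisawa, \emph{Limiting mixed Hodge structures on the relative log de Rham cohomology groups of a projective semistable log smooth degeneration}, arXiv:2011.00926.

\bibitem{Iritani} H. Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, Math. Ann. 368 (2017); arXiv:1503.02919.

\bibitem{KK} M. Kashiwara and T. Kawai, \emph{Hodge structure and holonomic systems}, Proc. Japan Acad. Ser. A 62 (1986), 1--4.

\bibitem{Kato} K. Kato, \emph{Logarithmic structures of Fontaine-Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

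\bibitem{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008), 87--174.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{LLS} C. Li, S. Li and K. Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{LW} S. Li and H. Wen, \emph{On the $L^2$-Hodge theory of Landau-Ginzburg models}, Adv. Math. 396 (2022); arXiv:1903.02713.

\bibitem{Mochizuki} T. Mochizuki, \emph{$L^2$-complexes and twistor complexes of tame harmonic bundles}, arXiv:2204.10443.

\bibitem{Ogus} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

\bibitem{RR} J.-P. Ramis and G. Ruget, \emph{Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES 38 (1970), 77--91.

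\bibitem{R} T. Reichelt, \emph{A construction of Frobenius manifolds with logarithmic poles and applications}, Comm. Math. Phys. 287 (2009); arXiv:0808.2698.

\bibitem{RS} T. Reichelt and C. Sevenheck, \emph{Logarithmic Frobenius manifolds, hypergeometric systems and quantum $\mathcal D$-modules}, J. Algebraic Geom. 24 (2015); arXiv:1010.2118.

\bibitem{Reiffen} H.-J. Reiffen, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen mit kompaktem Tr\"ager}, Math. Ann. 164 (1966), 272--279.

\bibitem{Sabbah} C. Sabbah, \emph{Duality for Landau-Ginzburg models}, arXiv:2212.07745.

\bibitem{SS} C. Sabbah and M. Saito, \emph{Kontsevich's conjecture on an algebraic formula for vanishing cycles of local systems}, Algebr. Geom. 1 (2014), 107--130.

\bibitem{KSaito} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. RIMS 19 (1983), 1231--1264.

\bibitem{S88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

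\bibitem{S89} M. Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), 27--72.

\bibitem{S90} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{Var} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989), 13--52.

\bibitem{Verdier} J.-L. Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983), 332--364.

\end{thebibliography}

\end{document}
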